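# Inertial Brownian motion surviving in the unstable cubic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped particle in a cubic potential reaches infinity in finite time, yet its surviving trajectories settle into a quasi-stationary distribution whose maximum lies uphill. We extend this picture to particles with inertia, with proofs and without an absorbing wall. For every mass, friction and temperature there is exactly one quasi-stationary state, and it attracts all initial states exponentially fast. Inertia changes its heavy tail from $|x|^{-2}$ to $|x|^{-3/2}$. The most probable position initially moves against the force for every mass, and its long-time value is uphill above a finite friction. At every friction, trajectories that never diverge obey an exact virial theorem and have positive mean potential energy. At weak friction or high temperature, the overdamped length scale $T^{1/3}$ gives way to $T^{2/7}$, and the decay rate scales as $(\gamma T)^{1/7}$.

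## I. INTRODUCTION

An unstable potential amplifies small signals, but it also defeats the usual statistical description of motion. In the cubic potential

$$V(x)=\tfrac13kx^3,\qquad k>0, \tag{1}$$

a Brownian particle reaches $-\infty$ in finite time, and moments of its position lose their meaning. Ornigotti, Ryabov, Holubec and Filip [1] replaced the moments by the position $x_{\max}$ of the maximum of the probability density function (PDF) and by its local width. For an overdamped particle they found that the maximum moves against the force. The surviving trajectories approach a quasi-stationary PDF with $x_{\max}\propto T^{1/3}$. They left open the underdamped regime, in which levitated nanoparticles operate.

Here we keep the inertial term and study

$$m\ddot x=-V'(x)-\gamma\dot x+\sqrt{2\gamma k_BT}\,\xi(t), \tag{2}$$

where $\xi$ is standard Gaussian white noise. The existence and uniqueness result below holds for every smooth potential with

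$$V'(x)\ge kx^2-F_0 \tag{3}$$

for some $k>0$ and $F_0\ge0$. This includes all polynomials of odd degree at least three with positive leading coefficient, with or without barriers. The other results concern the potential (1).

Earlier work falls into three groups. The first is overdamped. The predictions of Ref. [1] were confirmed experimentally in Ref. [2], which added an equipartition relation on the half-line $x>0$. Reference [3] treated general highly unstable potentials and trajectories conditioned never to diverge. Escape times were analyzed in Refs. [4,5].

The second group includes inertia but addresses passage times [6] or transients. In particular, simulations in Ref. [7] predict an uphill shift at low friction, driven by the uncertainty of the initial position.

The third group is the mathematical theory of Eq. (2) with absorption. It provides quasi-stationary states in bounded position domains or under confining forces [8–10], and their overdamped limit in bounded domains [11]. There, particles are lost through a boundary and never diverge. Square-integrable spectral theory of the Kramers operator is also available [12], but its Boltzmann weight is unbounded for the potential (1), so it does not directly control the surviving probability.

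We go beyond these studies in three ways. First, we construct the quasi-stationary state when divergence is the only loss mechanism, for arbitrary mass and friction. Second, we prove uphill shifts at nonzero mass. Third, we derive the tails, scaling laws and exact identities that replace their overdamped counterparts.

Section II states the results. The proofs occupy Secs. III–VI and the appendices.

## II. DESCRIPTION OF DIVERGING TRAJECTORIES WITH INERTIA

Equation (2) has a natural time, a natural length and one dimensionless friction:

$$t_*=\Big(\frac{m^4}{k^2\gamma k_BT}\Big)^{1/7},\qquad \ell=\Big(\frac{(\gamma k_BT)^2}{mk^3}\Big)^{1/7},\qquad g=\frac{\gamma t_*}{m}=\Big(\frac{\gamma^6}{m^3k^2k_BT}\Big)^{1/7}. \tag{4}$$

The theory of Refs. [1–3] corresponds to $g=\infty$.

Write $z=(x,v)$ with $v=\dot x$, and let $\tau$ be the divergence time. Let $U_tF(z)$ be the average of $F(z(t))$ over trajectories starting at $z$, where those with $\tau\le t$ contribute zero. The survival probability is $S(t)=U_t1$.

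**Result 1 (quasi-stationary state).** Let $m,\gamma,T>0$ and assume (3). There are constants $C,\lambda_0,\Delta>0$, a function $h$ and a normalized PDF $q$, both smooth, bounded and strictly positive, such that

$$\Big|e^{\lambda_0t}U_tF(z)-h(z)\int Fq\,dz'\Big|\le Ce^{-\Delta t}\sup|F| \tag{5}$$

for all $z$, all $t\ge0$ and all bounded measurable $F$.

The bound is uniform in $z$, so it can be averaged over any initial distribution. The distribution of survivors therefore converges to $q$ exponentially in total variation, and no other quasi-stationary distribution exists. We write $Q_{\rm st}(x)=\int q\,dv$. For the potential (1), $\lambda_0=\Lambda(g)/t_*$ with a function $\Lambda$ of $g$ alone.

**Result 2 (tails).** For every $m>0$ there are $C,c>0$ such that

$$\lim_{x\to-\infty}|x|^{3/2}Q_{\rm st}(x)=\lambda_0\sqrt{\frac{3m}{2k}},\qquad Q_{\rm st}(x)\le Ce^{-cx^{7/2}}\quad(x>0). \tag{6}$$

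The left tail is heavier than the overdamped tail $x^{-2}$. The right tail is lighter than the Boltzmann factor.

**Result 3 (uphill shifts).**

*(a) Transient regime.* Release the particle at rest at $x=0$. Introduce the response and covariance of a free particle,

$$G(s)=\frac{1-e^{-\gamma s/m}}{\gamma},\qquad \Sigma(s,t)=2\gamma k_BT\int_0^sG(s-s')G(t-s')\,ds'\quad(s\le t), \tag{7}$$

and the two lengths

$$A=k\int_0^tG(t-s)\Sigma(s,s)\,ds,\qquad B=k\int_0^tG(t-s)\frac{\Sigma(s,t)^2}{\Sigma(t,t)}\,ds. \tag{8}$$

As $\eta=(t/t_*)^{7/2}\to0$ with $\gamma t/m$ bounded, every global maximum of the position PDF $P(x,t)$ obeys

$$x_{\max}(t)=(3B-A)\,[1+O(\eta)],\qquad 3B-A\ge A/8>0. \tag{9}$$

This covers short times at any temperature, and any fixed time at low temperature. At short times, $x_{\max}\simeq\frac{13}{240}k\gamma k_BT\,t^5/m^3$. Setting $G=1/\gamma$ in Eqs. (7) and (8) gives $3B-A=kk_BTt^2/\gamma^2$, the formula of Ref. [1].

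*(b) Long times.* Measure $x$ in units of $(k_BT/k)^{1/3}$. As $g\to\infty$, $Q_{\rm st}$ converges uniformly on the whole line to the overdamped quasi-stationary PDF. There is a finite $g_*$ such that, for all $g>g_*$, every global maximum of $Q_{\rm st}$ lies at $x>0$.

*(c) Trajectories that never diverge.* Condition the state at time $t$ on survival until $t+s$, and let $t,s\to\infty$. By Eq. (5), the limiting PDF is $\pi=hq$. At every friction,

$$\langle V\rangle_\pi=\tfrac13m\langle v^2\rangle_\pi=\tfrac13k_BT\,[1+2\Lambda'(g)]>0. \tag{10}$$

The first equality is the virial theorem of a bound system, although the force here never points to the right.

**Result 4 (weak friction or high temperature).** As $g\to0$, the function $\ell\,Q_{\rm st}(\ell x)$ converges uniformly to a parameter-free PDF, and

$$\lambda_0=\Lambda(0)\Big(\frac{k^2\gamma k_BT}{m^4}\Big)^{1/7}-\frac{\gamma}{2m}\,[1+O(g)],\qquad \Lambda(0)>0. \tag{11}$$

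In particular, $x_{\max}=O(\ell)=O(T^{2/7})$. The overdamped law $x_{\max}\propto T^{1/3}$ thus fails at high temperature for every nonzero mass.

**Result 5 (local width).** The PDF $q$ attains its maximum. There, the local velocity variance $\sigma_v^2=q/|\partial_v^2q|$ satisfies

$$m\sigma_v^2=\frac{k_BT}{1+m\lambda_0/\gamma}. \tag{12}$$

## III. INSTABILITY CONFINES THE SURVIVING TRAJECTORIES

In the units (4), Eq. (2) reads $\dot x=v$, $\dot v=-V'-gv+\dot w$, where $w(t)=\sqrt2\int_0^t\xi\,ds$ and $V'\ge x^2-F_0$. Its backward generator is

$$L=v\partial_x-(V'+gv)\partial_v+\partial_v^2. \tag{13}$$

The adjoint $\mathcal L$ is the Kramers operator. We allow every real $g$, because negative friction will describe reversed trajectories. We measure distance from the origin by $r(z)=\max(|x|^{1/2},|v|^{1/3})$. The positive constants $C,c,N$ may change from line to line.

We use three standard facts.

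- **(F1)** For bounded measurable $F$ and $t>0$, the function $U_tF$ is smooth and solves $\partial_tU_tF=LU_tF$. The transition PDF is smooth as well [13].
- **(F2)** Let $(\pm\partial_t+v\partial_x+\partial_v^2+b_1\partial_v+b_0)\psi=0$ in a bounded open set, with smooth $b_0,b_1$. On a compact subset, each derivative of $\psi$ is bounded by $C\sup|\psi|$. The constant depends only on the two sets, the order of the derivative, and bounds on $b_0,b_1$ and finitely many of their derivatives [13,14].
- **(F3)** From any point, any nonempty open set is reached at any time $t>0$ with positive probability. Indeed, every smooth path $x(t)$ is produced by some $w$, and solutions depend continuously on $w$.

### A. A bounded Lyapunov function

The overdamped limit will require the slightly more general generator

$$L_\mu=\frac v\mu\,\partial_x-\Big(V'+\frac{gv}{\mu}\Big)\partial_v+\partial_v^2,\qquad 0<\mu\le1, \tag{14}$$

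in which $\mu$ is a mass and $v$ a momentum. We construct a smooth function $u$ with

$$|u|\le K,\qquad L_\mu u\le K-r^{1/2},\qquad K=C(1+|g|)^{7/6}, \tag{15}$$

where $C$ does not depend on $\mu$ or $g$. Bounded Lyapunov functions were used for bounded domains in Ref. [10]. Here the instability takes over the role of the walls.

Put $y=v+gx$, $b=(1+v^2)^{1/2}$ and $\zeta=xb^{-2/3}$. Let $\varphi$ be the bounded odd function with $\varphi'(y)=(1+y^2)^{-7/12}$. Let $\theta$ be smooth, with $\theta(\zeta)=\zeta$ for $|\zeta|\le1$ and $\theta=0$ for $|\zeta|\ge2$. Define

$$u=\alpha\varphi(y)+\mu\chi,\qquad \chi=-vb^{-7/6}\theta(\zeta),\qquad \alpha=\alpha_0(1+|g|)^{7/6}.$$

Since $(\partial_x-g\partial_v)y=0$,

$$L_\mu u=-V'\partial_vu+v\partial_x\chi+\big[\alpha\varphi''-gv\partial_v\chi+\mu\partial_v^2\chi\big].$$

We have $|\partial_v\chi|\le Cb^{-7/6}$ and $|\partial_v^2\chi|\le C$, so the bracket is at most $C\alpha$. On the support of $\chi$, $(1+y^2)^{1/2}\le(1+2|g|)b$. For a large constant $\alpha_0$ this gives $\frac12\alpha\varphi'\le\partial_vu\le2\alpha$. Hence

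$$L_\mu u\le-\tfrac12\alpha x^2\varphi'(y)+v\partial_x\chi+C\alpha .$$

If $|\zeta|\le1$, then $v\partial_x\chi=-v^2b^{-11/6}\le1-b^{1/6}\le1-r^{1/2}$.

If $|\zeta|\ge1$, then $b\le|x|^{3/2}$, $r^{1/2}=|x|^{1/4}$ and $(1+y^2)^{1/2}\le(1+|g|)|x|^{3/2}$. Thus $\alpha x^2\varphi'\ge\alpha_0r^{1/2}$, while $|v\partial_x\chi|\le Cb^{1/6}\le Cr^{1/2}$. Taking $\alpha_0$ large proves Eq. (15).

Let $\tau_R$ be the first time at which $r\le R$, with $R>K^2$. Apply Itô's formula to $u$, stopped on leaving a large ball, and let the ball grow. For every initial point we obtain

$$\langle\min(\tau,\tau_R)\rangle\le\epsilon_R:=\frac{2K}{R^{1/2}-K},\qquad \int_0^1U_t\,r^{1/2}\,dt\le3K. \tag{16}$$

A distant particle therefore either diverges or returns quickly.

### B. Incoming and outgoing channels

Consider the region $\mathcal D=\{x<-a_0,\ v<-\frac12|x|^{3/2}\}$. We claim that, for large $a_0$, a particle starting in $\mathcal D$ moves steadily left and diverges within unit time whenever $|w|\le1$ on $[0,1]$.

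To see this, put $a=-x$ and $p=w-v$. Then $\dot a=p-w$ and $\dot p=V'-g(p-w)$. On the curve $p=\frac12a^{3/2}$,

$$\frac{d}{dt}\big(p-\tfrac12a^{3/2}\big)\ge a^2-F_0-(p+1)\big(|g|+\tfrac34a^{1/2}\big)=\tfrac58a^2-O(a^{3/2})>0.$$

So $p>\frac12a^{3/2}$ persists, $\dot a\ge\frac14a^{3/2}$, and $\tau\le8a_0^{-1/2}\le1$. The choice of $a_0$ depends only on $F_0$ and a bound on $|g|$.

For the cubic potential, let $v_*(x)=(2|x|^3/3)^{1/2}$ be the speed at zero energy. For $0<\delta<1$, define the incoming $(+)$ and outgoing $(-)$ channels

$$\mathcal C^\pm_\delta=\{x<0,\ |v\mp v_*(x)|<\delta v_*(x)\}.$$

We show that if $z\notin\mathcal C_\delta^+$ and $r=r(z)\ge C(1+|g|)$, then

$${\rm Prob}_z\big[\tau\le C/r\ \text{ and }\ r(z(t))\ge cr\text{ for all }t<\tau\big]\ge1-Ce^{-cr^7}. \tag{17}$$

The constants depend only on $\delta$, and they remain valid if the noise amplitude is reduced.

Divide $x$, $v$ and $t$ by $r^2$, $r^3$ and $1/r$. The friction becomes $g/r$, and the noise is multiplied by $r^{-7/2}$. The initial point now lies in the compact set $\{r=1\}\setminus\mathcal C^+_\delta$.

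Without friction and noise, $v^2/2+x^3/3$ is conserved. Every orbit from this compact set then stays away from the origin and runs to $x=-\infty$ with $v/v_*\to-1$. It enters the open set $\mathcal D$, because $\sqrt{2/3}>1/2$.

By compactness and continuous dependence, there are $t_1,\varepsilon>0$ with the following property. If the rescaled friction, and the rescaled $w$ on $[0,t_1+1]$, are at most $\varepsilon$ in modulus, then the orbit enters $\mathcal D$ before $t_1$ while keeping a fixed distance from the origin. It then diverges by the first claim. The condition on $w$ fails with probability at most $Ce^{-cr^7}$, which proves Eq. (17).

### C. Reversal of friction

Write $\bar z=(x,-v)$ and $\bar F(z)=F(\bar z)$. For a fixed noise path, $z\mapsto z(t)$ maps the surviving initial points diffeomorphically onto their image, with Jacobian $e^{-gt}$. The reversed path $\bar z(t-s)$ solves the same equation with friction $-g$ and time-reversed noise, which is again white. The image consists exactly of the points whose reversed path does not diverge. A change of variables shows that an initial density $F$ evolves into

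$$(e^{t\mathcal L}F)(z)=e^{gt}\,(U_t^{(-g)}\bar F)(\bar z). \tag{18}$$

## IV. TRANSIENT DYNAMICS OF THE MAXIMUM

In this section the observation time $t$ is the unit of time, and $\sqrt{\gamma k_BT}\,t^{3/2}/m$ is the unit of length. Equation (2) becomes

$$\ddot x=-\Gamma\dot x-\eta x^2+\sqrt2\,\xi,\qquad \Gamma=\gamma t/m,$$

and $G(s)=(1-e^{-\Gamma s})/\Gamma$. Write $\sigma^2(s)=\Sigma(s,s)$. Appendix A proves that

$$P(x,1)=\sum_{n=0}^4\eta^nP_n(x)+O(\eta^4) \tag{19}$$

uniformly on the whole line, for bounded $\Gamma$. Here $P_0$ is the free Gaussian, and each $P_n$ is $P_0$ times a polynomial with bounded coefficients. The first correction is

$$\eta P_1=\partial_x\Big[P_0\,\eta\int_0^1G(1-s)\,\langle x(s)^2\mid x(1)=x\rangle_0\,ds\Big]=\partial_x\Big[P_0\Big(A-B+\frac{Bx^2}{\sigma^2(1)}\Big)\Big],$$

where the conditional average refers to the free Gaussian process.

Since $P_0''(0)=-P_0(0)/\sigma^2(1)$ and $\eta P_1'(0)=(3B-A)P_0(0)/\sigma^2(1)$, the sum in Eq. (19) has a nondegenerate global maximum at $3B-A+O(\eta^2)$. A uniform error $O(\eta^4)$ moves such a maximum by at most $O(\eta^2)$. As $A\ge c\eta$, Eq. (9) follows once we show $B\ge3A/8$.

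The ratio $B/A$ is the average of $\rho^2(s)=\Sigma(s,1)^2/[\sigma^2(s)\sigma^2(1)]$ with weight $G(1-s)\sigma^2(s)$. Put $G_1(s')=G(s-s')$ and $G_2(s')=G(1-s')$. The function $G_1$ is nonnegative and concave on $[0,s]$, so Favard's inequality [15] gives

$$\Big(\int_0^sG_1\Big)^2\ge\tfrac34\,s\int_0^sG_1^2 .$$

On $[0,s]$, $G_2=G(1-s)+e^{-\Gamma(1-s)}G_1$ is a nonnegative combination of $1$ and $G_1$. The triangle inequality in $L^2(0,s)$ then gives the first step in

$$\Big(\int_0^sG_1G_2\Big)^2\ge\frac34\int_0^sG_1^2\int_0^sG_2^2\ge\frac{3s}4\int_0^sG_1^2\int_0^1G_2^2 .$$

The second step holds because $G_2$ decreases. Thus $\rho^2(s)\ge3s/4$.

The weight is the product of $G(1-s)G(s)$, which is symmetric about $s=\frac12$, and $\sigma^2/G$. The latter increases, because $(\sigma^2)'=2G^2$, $\sigma^2\le2sG^2$ and $sG'\le G$. The weighted mean of $s$ is therefore at least $\frac12$, and $B\ge3A/8$.

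For $\Gamma\to0$ we have $G(s)=s$ and $\rho^2=s(3-s)^2/4$. This gives $A=\eta/30$ and $B=7A/8$, so $3B-A=13\eta/240$. Result 3(a) is proved.

## V. QUASI-STATIONARY DISTRIBUTION IN THE LONG-TIME LIMIT

### A. Existence, uniqueness and convergence

We return to the units (4) and assume only condition (3). As in Ref. [8], the argument rests on compactness. Splitting trajectories at the time $\tau_R$ gives

$$U_1F(z)=\big\langle (U_{1-\tau_R}F)(z(\tau_R))\,;\ \tau_R\le\tfrac12\big\rangle_z+E_RF(z).$$

By (F1), (F2) and the Arzelà–Ascoli theorem, the functions $U_sF(z')$ with $\sup|F|\le1$ form a precompact family on $\frac12\le s\le1$, $r(z')\le R$. The first term is thus a compact operator on bounded measurable functions. By Eq. (16), $\|E_R\|\le2\epsilon_R\to0$ as $R\to\infty$. Hence $U_1$ is compact.

By (F1) and (F3), $U_1F\ge cF$ when $F$ is the indicator of a closed disc. So the spectral radius $\varrho$ is positive. The Krein–Rutman theorem [16] states that a compact positive operator on this space with $\varrho>0$ has a nonnegative eigenfunction $h$ and a nonnegative eigenfunctional $q$ with eigenvalue $\varrho$.

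If $F_n\downarrow0$ pointwise, compactness makes $U_1F_n\to0$ uniformly. Thus $q$ is a measure, which we normalize. By (F1) and (F3), $h$ is smooth and strictly positive, and $q$ gives weight to every open set. We normalize $h$ by $q(h)=1$.

Suppose $U_1F=e^{i\vartheta}\varrho F$ with $F\ne0$. The continuous function $U_1|F|-\varrho|F|$ is nonnegative and has zero $q$-average, so it vanishes. Equality in the triangle inequality and (F3) force $F$ to have constant phase. Hence $e^{i\vartheta}=1$. The same argument applied to $F-hq(F)$, whose average is zero, gives $F\propto h$. There is no Jordan block, since $q(h)\neq0$.

The rest of the spectrum therefore lies in a smaller disc. All $U_t$ commute with $U_1$, so Eq. (5) follows with $e^{-\Lambda}=\varrho$. We have $\Lambda>0$ because $q(\mathcal D)>0$ and particles in $\mathcal D$ diverge with positive probability.

Finally, take $F\ge0$ continuous with compact support in Eq. (18), and integrate against a second such function. Apply Eq. (5) to both sides and let $t\to\infty$. Comparing exponents and prefactors gives

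$$\Lambda(-g)=\Lambda(g)+g,\qquad q_g(z)\propto h_{-g}(\bar z). \tag{20}$$

So $q$ has a smooth, bounded and strictly positive density, with $\mathcal Lq=-\Lambda q$. This proves Result 1.

### B. Tails of $Q_{\rm st}(x)$

From now on the potential is cubic. Put $\omega=1+\Lambda(g)+\Lambda(-g)$, so that $\omega\ge1+|g|$. Appendix B derives the bounds

$$|\partial_x^i\partial_v^jq(z)|\le C\omega^N(\omega+r)^{6i+2j}\times\begin{cases}1&\text{for all }z,\\ e^{-cr^7}&\text{if }z\notin\mathcal C_\delta^-\text{ and }r\ge C\omega,\end{cases} \tag{21}$$

with constants independent of $g$. Integration over $v$ shows that $Q_{\rm st}$ is smooth and gives the right tail in Eq. (6).

The current $J(x)=\int vq\,dv$ vanishes at $+\infty$. Integrating $\mathcal Lq=-\Lambda q$ over $v$ gives $J'=\Lambda Q_{\rm st}$, so

$$J(x)=-\Lambda\int_x^\infty Q_{\rm st}\,dx'. \tag{22}$$

Inside the outgoing channel, $|v+v_*|<\delta v_*$. Using Eq. (21) outside it, we find for $x\le-C\omega^2$

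$$|v_*Q_{\rm st}+J|\le\delta\,v_*Q_{\rm st}+C\omega^Ne^{-c|x|^{7/2}}.$$

Letting $x\to-\infty$ and then $\delta\to0$ yields $v_*Q_{\rm st}\to\Lambda$. This proves Result 2. With $\delta=\frac12$ we also obtain

$$Q_{\rm st}(x)\le C\omega^N|x|^{-3/2}\qquad\text{for }|x|\ge C\omega^2. \tag{23}$$

### C. The steady state and Maxwell's demon

The normalized PDF of survivors obeys $\partial_tq_t=\mathcal Lq_t-(\dot S/S)q_t$. Reference [1] interprets such a source term as a demon that returns lost particles according to the current distribution. With inertia, the demon must copy velocities as well as positions. Result 1 shows that this feedback always leads to the same steady state.

That state has a maximum because $q$ vanishes at infinity. Outside the channel this follows from Eq. (21). Far along the channel, $|\partial_vq|\le Cr^2$ and $Q_{\rm st}\le Cr^{-3}$ give $q^2\le Cr^2Q_{\rm st}\le C/r$.

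At the maximum the gradient vanishes, and $\mathcal Lq=-\Lambda q$ reduces to $\partial_v^2q=-(g+\Lambda)q$. Restoring units gives Result 5. The peak maintained by the demon is always narrower in velocity than the Maxwell distribution of the bath.

## VI. QUASI-STATIONARY MAXIMUM, ENERGY AND DECAY RATE

### A. Dependence on the parameters

We treat two limits of the generator (14) together: (i) $\mu=1$ and $g_n\to g$, and (ii) $g=1$ and $\mu\to0$. Case (ii) is Eq. (2) with length unit $(k_BT/k)^{1/3}$ and time unit $\gamma/(k^2k_BT)^{1/3}$. In terms of the parameter in Eq. (4), $\mu=g^{-7/3}$. In both cases,

$$\mu\dot x=y-gx,\qquad y(t)=y(0)-\int_0^tx^2ds+w(t). \tag{24}$$

Fix a noise path and a convergent sequence of initial points. In case (i), the trajectories converge as long as the limiting one exists.

In case (ii), $x(t)$ is a weighted mean of $x(0)$ and past values of $y$, with memory time $\mu$. While $y$ is bounded, so is $x$, and the functions $y$ are equicontinuous. Hence $x(t)-y(t)\to0$ for $t>0$. Gronwall's inequality gives $(x,v)\to(Y,0)$ as long as the solution of $\dot Y=-Y^2+\dot w$, $Y(0)=y(0)$, exists. This is the usual Smoluchowski–Kramers argument [17].

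If the limiting trajectory diverges by time $t$, then $y\to-\infty$ along it, so the approximating trajectories reach arbitrarily negative $y$. They cannot return to a fixed compact set by time $t$, because $y-w$ never increases. Thus $U_tF$ converges locally uniformly for every continuous $F$ with compact support.

Choose such an $F\ge0$ with $F(0,0)>0$. The limit of $U_1F$ is continuous and positive, so eventually $U_1F\ge cF$. Averaging over $q$ shows that the decay rates stay bounded. Averaging Eq. (16) over $q$ then bounds $\int r^{1/2}q\,dz$ uniformly, so no probability escapes to infinity. Every weak limit point is therefore quasi-stationary for the limiting dynamics.

That dynamics has only one quasi-stationary state. In case (ii), this follows from the argument of Sec. V A with $u=\varphi(x)$, for which $-x^2u'+u''\to-\infty$ as $|x|\to\infty$. Consequently $q$ converges weakly and the decay rate converges.

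In case (i), Eqs. (21) and (23) hold uniformly along the sequence. So $q$ converges locally uniformly with all derivatives, and $Q_{\rm st}$ converges uniformly on the line to a PDF that vanishes at infinity. Taking $g=0$ proves the statements about $Q_{\rm st}$ and $x_{\max}$ in Result 4.

### B. The maximum at strong friction

Let $Q_{\rm od}$ and $\lambda>0$ be the overdamped PDF and rate. Particles are lost only at $-\infty$, so the balance of probability to the right of $x$ reads

$$Q_{\rm od}'+x^2Q_{\rm od}=\lambda\int_x^\infty Q_{\rm od}\,dx'. \tag{25}$$

In particular, $Q_{\rm od}'(0)>0$ and $Q_{\rm od}'\le\lambda$. The latter bound and normalization make $Q_{\rm od}$ bounded, so $|Q'_{\rm od}|\le C(1+x^2)$. Differentiating Eq. (25),

$$(e^{x^3/3}Q'_{\rm od})'=-(2x+\lambda)\,e^{x^3/3}Q_{\rm od}.$$

The function $e^{x^3/3}Q_{\rm od}'$ thus rises from zero at $-\infty$ until $x=-\lambda/2$, and then decreases strictly. It is positive at $x=0$, and it must change sign because $Q_{\rm od}$ is integrable. So $Q_{\rm od}$ has a single maximum, located at $x>0$.

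Weak convergence alone does not control maxima. Appendix C strengthens it to uniform convergence, which proves Result 3(b).

### C. Virial theorem and decay rate

By Eqs. (20) and (21), $q$ is small outside the outgoing channel, while $h$ and its derivatives are small outside the incoming one. The two channels are disjoint. Their products therefore decay faster than any power, even when $q$ and $h$ belong to different frictions.

We may thus integrate by parts. For any differential operator $\mathcal O$ with polynomial coefficients,

$$\int q\,[L,\mathcal O]h\,dz=\int q\,(L+\Lambda)\mathcal Oh\,dz=0 .$$

Direct calculation gives

$$\big[L,\ xv+\tfrac g2x^2-\partial_x\big]=v^2-x^3,\qquad \big[L,\ \tfrac12v^2+\tfrac13x^3\big]=1-gv^2+2v\partial_v. \tag{26}$$

The first identity yields $\langle x^3\rangle_\pi=\langle v^2\rangle_\pi$.

Next, the generators at frictions $g$ and $g'$ differ by $(g'-g)v\partial_v$. Hence

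$$[\Lambda(g')-\Lambda(g)]\int q_gh_{g'}\,dz=(g'-g)\int q_g\,v\partial_vh_{g'}\,dz .$$

Let $g'\to g$, using Eq. (20), Sec. VI A and dominated convergence. With the second identity in Eq. (26), we obtain

$$\Lambda'(g)=\int q\,v\partial_vh\,dz=\tfrac12\big(g\langle v^2\rangle_\pi-1\big). \tag{27}$$

In physical units, $g\langle v^2\rangle_\pi$ is $m\langle v^2\rangle_\pi/k_BT$. This proves Result 3(c).

The average $\langle v^2\rangle_\pi$ is continuous in $g$. Integrating Eq. (27) gives $\Lambda(g)=\Lambda(0)-g/2+O(g^2)$, which completes Result 4.

## VII. CONCLUDING REMARKS AND EXPERIMENTAL PERSPECTIVES

The description of unstable motion by its surviving trajectories remains valid at every mass and friction. Its quantitative laws, however, change with inertia. Any nonzero mass alters both tails, and heating always drives the system out of the overdamped regime, because $g\propto T^{-1/7}$.

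Several predictions suit levitated particles, whose friction is proportional to the gas pressure. According to Eq. (11), the decay rate varies only as the seventh root of the pressure when gas collisions dominate the noise. Equations (6) and (12) give two ways to obtain that rate from a single late-time ensemble. Equation (10) tests the conditioned dynamics without a fitting parameter.

One question remains open. We have not determined the sign of the maximum of $Q_{\rm st}$ for $g\le g_*$. In that range, the uphill effect is established only for the transient maximum and for the mean potential energy in Eq. (10). Our arguments also give no numerical values for $g_*$ or $\Lambda(0)$.

## APPENDIX A: DERIVATION OF EQ. (19)

In the units of Sec. IV, the phase-space PDF $f$ evolves under $\mathcal L=\mathcal L_0+\eta\,\partial_vx^2$. Let $f_0$ be the free Gaussian solution, and define

$$f_{n+1}(s)=\int_0^se^{(s-s')\mathcal L_0}\,\partial_v[x^2f_n(s')]\,ds',\qquad P_n=\int f_n(1)\,dv .$$

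Free propagation over a time $s$ commutes with $\partial_x$ and turns $\partial_v$ into $G(s)\partial_x+G'(s)\partial_v$. This gives the expression for $P_1$ in Sec. IV.

In the variables $x/s^{3/2}$ and $v/s^{1/2}$, the covariance of $f_0(s)$ and its inverse are bounded for $0<s\le1$. A polynomial times a Gaussian is a combination of derivatives of that Gaussian. By induction, $f_n(s)$ is therefore $s^{7n/2}f_0(s)$ times a polynomial in these variables with bounded coefficients. In particular, $|\partial_v(x^2f_4)|\le C\phi$ with $\phi=e^{-c|z|^2}$.

The sum $\hat f=\sum_{n\le4}\eta^nf_n$ solves $\partial_s\hat f=\mathcal L\hat f-\eta^5\partial_v(x^2f_4)$. It vanishes at infinity and tends to $\delta(z)$ as $s\to0$. Itô's formula along the reversed dynamics of Eq. (18) gives Duhamel's identity, and hence

$$|f(1)-\hat f(1)|\le C\eta^5\Phi,\qquad \Phi=\int_0^1e^{s\mathcal L}\phi\,ds .$$

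It remains to show that $\int\Phi\,dv\le C/\eta$ uniformly in $x$. Equation (18) gives $\Phi\le e^\Gamma$.

The variable $\eta z$ moves under the force $-x^2$ with noise amplitude $\sqrt2\,\eta$. By Eqs. (17) and (18), $\Phi\le Ce^{-c\,r(\eta z)^4}$ when $\eta z\notin\mathcal C^-_{1/2}$. This region contributes $O(\eta^{-1})$ to $\int\Phi\,dv$ and $O(\eta^{-2})$ to $\int|v|\Phi\,dv$.

For $-1\le\eta x<0$, the channel has width $O(\eta^{-1})$ in $v$, so it contributes $O(\eta^{-1})$.

For $\eta x<-1$, integrate $\mathcal L\Phi=e^{\mathcal L}\phi-\phi$ over the half-plane to the right of $x$. This gives $|\int v\Phi\,dv|\le\int\phi\,dz$. In the channel $-v\ge c/\eta$, so its contribution to $\int\Phi\,dv$ is at most $C\eta(1+\eta^{-2})$.

This proves Eq. (19). The same bounds show that $P(x,1)$ is continuous, so its global maximum exists for small $\eta$.

## APPENDIX B: DERIVATION OF EQ. (21)

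By Eq. (20), it suffices to prove the bounds for $h$, normalized here by $\int h\,dz=1$, with $\mathcal C^+_\delta$ in place of $\mathcal C^-_\delta$. Write $\|h\|=\sup h$.

*Decay.* Use $h=e^{\Lambda t}U_th$ at $t=C/r$. For $z\notin\mathcal C_{\delta/2}^+$ and $r\ge C\omega$, Eq. (17) gives $h(z)\le C\|h\|e^{-cr^7}$.

*Derivatives.* Fix $z_0$, and put $\varepsilon=(\omega+r(z_0))^{-2}$ and $a=x_0^2+gv_0$. For $|s|,|x'|,|v'|\le1$, set

$$t=\varepsilon^2s,\qquad x=x_0+v_0t-\tfrac12at^2+\varepsilon^3x',\qquad v=v_0-at+\varepsilon v'.$$

Then $|x-x_0|\le3\varepsilon^{1/2}$ and $|v-v_0|\le3$. The function $\psi(s,x',v')=h(x,v)$ solves

$$\big\{\partial_s+v'\partial_{x'}+\partial_{v'}^2-\varepsilon[x^2-x_0^2+g(v-v_0)]\partial_{v'}+\varepsilon^2\Lambda\big\}\psi=0 .$$

The coefficients and their derivatives are bounded uniformly in $z_0$ and $g$. Fact (F2) gives

$$|\partial_x^i\partial_v^jh(z_0)|\le C(\omega+r)^{6i+2j}\sup_{|z-z_0|\le5}h .$$

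If $z_0\notin\mathcal C^+_\delta$ and $r$ is large, this disc avoids $\mathcal C^+_{\delta/2}$. We have thus obtained Eq. (21) with $\|h\|$ in place of $\omega^N$.

*The supremum.* Take $t=1/\omega$, stop at $\tau_R$, and use $U_sh\le h$ with Eq. (16). This gives

$$\|h\|\le e\Big(\sup_{r\le R}h+\omega\epsilon_R\|h\|\Big).$$

For a suitable $R\le C\omega^N$, it follows that $h\ge\|h\|/6$ somewhere in $\{r\le R\}$. By the gradient bound, $h\ge\|h\|/12$ on a disc whose radius is at least a constant times a negative power of $\omega$. Since $\int h\,dz=1$, we conclude that $\|h\|\le C\omega^N$.

## APPENDIX C: UNIFORM OVERDAMPED LIMIT

We work in case (ii) of Sec. VI A. Let $Q_\mu$ be the quasi-stationary position PDF and $\lambda_\mu\le C$ the decay rate. All constants are independent of small $\mu$.

*Uphill excursions are rare.* Put $X=\max(x,y,0)$. Equation (24) implies

$$X(t)\le X(s)+\sup_{s\le s'\le t}[w(s')-w(s)].$$

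By Eq. (16), we can fix $R$ so that surviving for unit time in $\{r>R\}$ has probability at most $e^{-\lambda_\mu-1}$. Evolve $q$ for an integer time $n$, and separate the trajectories that visit $\{r\le R\}$. For large $l$ and $n=\lceil\sqrt l\,\rceil$,

$${\rm Prob}_q(X>l)\le e^{-n}+Ce^{\lambda_\mu n-cl^2/n}\le Ce^{-\sqrt l}. \tag{C1}$$

*Varying one component of the noise.* By quasi-stationarity, $Q_\mu$ is $e^{\lambda_\mu}$ times the density of surviving positions $x(1)$ when the initial PDF is $q$. On $[0,1]$ write $w(s)=\sqrt2\,\nu s+\beta(s)$, where $\nu$ is a standard Gaussian variable and $\beta$ an independent bridge. Then

$$x(s)\le M:=M_0+\sqrt2\,|\nu|,\qquad M_0=1+X(0)+\sup|\beta| .$$

Keep the trajectories with $M_0\le1/(16\mu)$. Multiply the Gaussian density of $\nu$ by a smooth cutoff with values in $[0,1]$ and slope at most one, equal to one for $|\nu|\le1/(64\mu)$ and zero for $|\nu|\ge1/(32\mu)$. Call the product $W(\nu)$, and call the resulting part of $Q_\mu$ the regular part $Q_{\rm reg}$. By Eq. (C1), the discarded mass is at most $Ce^{-c/\sqrt\mu}$, and $\langle M_0^2\rangle\le C$. All retained trajectories have $8\mu M\le1$.

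Fix the initial point and $\beta$. The derivatives $x_\nu$ and $x_{\nu\nu}$ have zero initial data and solve

$$(\mu\partial_s^2+\partial_s+2x)\,x_\nu=\sqrt2,\qquad (\mu\partial_s^2+\partial_s+2x)\,x_{\nu\nu}=-2x_\nu^2 .$$

Since $8\mu M\le1$, the Green function of $\mu\partial_s^2+\partial_s+2M$ is nonnegative. It equals $1/(2M)$ times the PDF of a sum of two independent exponential times, with rates at least $2M\ge2$. Iterating in the nonnegative coefficient $2(M-x)$ gives

$$x_\nu(s)\ge0,\qquad x_\nu(1)\ge c/M,\qquad x_{\nu\nu}(1)\le0 .$$

If a retained value of $\nu$ survives, so do all larger retained values, because their paths lie between that path and $M$. The conditional density of $x(1)$ is $W/x_\nu$, with spatial derivative

$$\frac{W'}{x_\nu^2}-\frac{Wx_{\nu\nu}}{x_\nu^3}\ge-CM_0^2 .$$

This density vanishes at the right end of its support, and can only jump upward at the left end. Averaging over the initial point and $\beta$ gives

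$$Q_{\rm reg}(x+d)\ge Q_{\rm reg}(x)-Cd\qquad(d>0). \tag{C2}$$

By Sec. VI A, the distribution function of $Q_{\rm reg}$ converges to that of $Q_{\rm od}$. The convergence is uniform because the limit is continuous. Equation (C2) implies

$$\frac1d\int_{x-d}^xQ_{\rm reg}\,dx'-Cd\le Q_{\rm reg}(x)\le\frac1d\int_x^{x+d}Q_{\rm reg}\,dx'+Cd .$$

Letting $\mu\to0$ and then $d\to0$ shows that $Q_{\rm reg}\to Q_{\rm od}$ uniformly.

*The discarded part creates no peak.* Both $\omega$ and the factors relating the two systems of units are bounded by powers of $1/\mu$. By Eqs. (21) and (23), there are $N_1,N_2$ such that $Q_\mu\le\mu$ for $|x|\ge\mu^{-N_1}$, and $|Q_\mu'|\le\mu^{-N_2}$ for $|x|\le2\mu^{-N_1}$. For $|x|\le\mu^{-N_1}$ and $d=\mu^{N_2+1}$, we get

$$Q_\mu(x)=\frac1d\int_x^{x+d}Q_{\rm reg}\,dx'+O(\mu)+O\big(d^{-1}e^{-c/\sqrt\mu}\big).$$

Since $Q_{\rm od}$ is uniformly continuous and vanishes at infinity, $Q_\mu\to Q_{\rm od}$ uniformly on the whole line.

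## REFERENCES

[1] L. Ornigotti, A. Ryabov, V. Holubec, and R. Filip, Phys. Rev. E **97**, 032127 (2018), arXiv:1708.06503.

[2] M. Šiler *et al.*, Phys. Rev. Lett. **121**, 230601 (2018), arXiv:1803.07833.

[3] A. Ryabov, V. Holubec, and E. Berestneva, *Living on the edge of instability*, arXiv:1908.04062.

[4] G. Giacomin and M. Merle, *Weak noise and non-hyperbolic unstable fixed points: Sharp estimates on transit and exit times*, arXiv:1307.4255.

[5] D. Hathcock and J. P. Sethna, *Reaction rates and the noisy saddle-node bifurcation: Renormalization group for barrier crossing*, arXiv:1902.07382.

[6] A. Fiasconaro, J. J. Mazo, and B. Spagnolo, Phys. Rev. E **82**, 041120 (2010).

[7] L. Ornigotti and R. Filip, *Uncertainty-induced instantaneous speed and acceleration of a levitated particle*, Sci. Rep. **11**, 18185 (2021).

[8] T. Lelièvre, M. Ramil, and J. Reygner, Stoch. Process. Appl. **144**, 173 (2022).

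[9] A. Guillin, B. Nectoux, and L. Wu, J. Eur. Math. Soc. **26**, 3047 (2024).

[10] N. Champagnat, T. Lelièvre, M. Ramil, J. Reygner, and D. Villemonais, *Quasi-stationary distribution for kinetic SDEs with low regularity coefficients*, arXiv:2410.01042.

[11] M. Ramil, *Quasi-stationary distribution for the Langevin process in cylindrical domains, part II: overdamped limit*, arXiv:2103.00338.

[12] F. Hérau and F. Nier, Arch. Ration. Mech. Anal. **171**, 151 (2004).

[13] L. Hörmander, Acta Math. **119**, 147 (1967); K. Ichihara and H. Kunita, Z. Wahrsch. Verw. Gebiete **30**, 235 (1974).

[14] C. Henderson and S. Snelson, Arch. Ration. Mech. Anal. **236**, 113 (2020).

[15] J. Favard, Bull. Sci. Math. **57**, 54 (1933).

[16] M. G. Krein and M. A. Rutman, Usp. Mat. Nauk **3**(1), 3 (1948).

[17] E. Nelson, *Dynamical Theories of Brownian Motion* (Princeton University Press, 1967).
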